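# The Hardy–Littlewood theorem for singular monotone Volterra kernels: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J_\nu g(x)=\int_0^x\nu(x-s)g(s)\,ds$ and $N(h)=\int_0^h\nu$. Carlone, Fiorenza and Tentarelli gave sufficient conditions for $J_\nu$ to improve the modulus of continuity $h^\alpha$ to $h^\alpha N(h)$. For a class containing all positive, unbounded, nonincreasing integrable kernels, we find the necessary and sufficient condition. We show that whenever the estimate holds, $J_\nu$ is an isomorphism between the two spaces. More generally, for every modulus $\omega$ we characterize when the image of the generalized Hölder space $C_0^\omega$ is again a generalized Hölder space.

## 1. Introduction

Fix $T>0$. Let $C_0$ be the space of real continuous functions on $[0,T]$ that vanish at $0$, and put $w(g,h)=\sup_{|x-y|\le h}|g(x)-g(y)|$. For a positive nondecreasing $\sigma$ on $(0,T]$, let $C_0^\sigma\subset C_0$ be the Banach space with norm
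$$[g]_\sigma=\sup_{0<h\le T}w(g,h)/\sigma(h).$$
A *modulus* is a continuous, concave, nondecreasing function on $[0,T]$ that vanishes exactly at $0$. We write $\lesssim$ and $\asymp$ for inequalities up to constants that depend only on $T$, the kernel, and the moduli or exponents under discussion.

### Known results

Hardy and Littlewood [HL] proved that for $\nu(t)=t^{\beta-1}$, with $\alpha,\beta>0$ and $\alpha+\beta<1$, the operator $J_\nu$ maps $C_0^{h^\alpha}$ onto $C_0^{h^{\alpha+\beta}}$. There are three main extensions to general moduli.

- Samko and Mussalaeva [SM] prove boundedness for kernels close to powers, and isomorphism for powers.
- Kilbas, Saigo and Bubakar [KSB] prove isomorphism for power-logarithmic kernels.
- Cardoso and Samko [CS] prove well-posedness for a class of almost decreasing Sonine kernels.

These results give sufficient conditions. The papers [SM, CS] also allow weights, which we do not consider. As noted in [CFT], their kernels are less singular than the Volterra function
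$$\mathcal I(t)=\int_0^\infty \frac{t^{s-1}}{\Gamma(s)}\,ds\sim\frac1{t\log^2 t}\qquad(t\to0).$$

Carlone, Fiorenza and Tentarelli [CFT, Theorem 3.1] reach such kernels. They assume that $\nu$ is positive, integrable and locally absolutely continuous, with difference quotients bounded above. They also assume that, for some $\beta<1-\alpha$, the function $t^{1-\beta}\nu(t)$ is comparable near $0$ to a decreasing function. They conclude that $J_\nu$ maps $C_0^{h^\alpha}$ *into* $C_0^{h^\alpha N}$.

Related Schauder estimates are known for nonlocal operators of positive order [BK, K] and of order zero [CLS, HZ]. They assume pointwise bounds on a jump density, or gradient bounds on a heat kernel. I know of no earlier characterization of the isomorphism property for general monotone kernels.

### New results

In this paper a *kernel* is a positive $\nu\in L^1(0,T)$ with $\nu(0+)=\infty$ that is the sum of a nonincreasing function and a function of bounded variation. Every $\nu$ allowed in [CFT, Theorem 3.1] is a kernel. No continuity or scaling is assumed. We write $J=J_\nu$, and $|d\nu|$ for the variation measure of $\nu$ on $(0,T)$.

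Every kernel has a unique *resolvent* $\ell$, a finite signed measure on $[0,T)$ with $\nu*\ell=1$ a.e. (see §2). Consider the following conditions, each uniform in $0<h<T$:
$$\int_{(h,T)}\omega(t)\,|d\nu(t)|\lesssim \frac{\omega(h)N(h)}h,\tag{A}$$
$$\int_{(0,h]}\frac{t\,\omega(t)}{N(t)}\,|d\nu(t)|\lesssim\omega(h),\tag{B}$$
$$\|\ell-\delta_h*\ell\|\lesssim \frac h{N(h)}.\tag{R}$$
The last norm is total variation on $[0,T)$. Condition (R) does not involve $\omega$.

**Theorem 1.** For every kernel and every modulus $\omega$,
$$\sup_{[g]_\omega\le1}w(Jg,h)\asymp \omega(h)N(h)+h\int_{(h,T)}\omega\,|d\nu|,\qquad 0<h\le T.\tag{1}$$
Thus $J(C_0^\omega)\subset C_0^{\omega N}$ if and only if (A) holds, and the gain $N$ can never be improved.

**Theorem 2.** For every kernel and every modulus $\omega$, the following are equivalent:

1. $J(C_0^\omega)=C_0^\sigma$ for some modulus $\sigma$.
2. $J$ is an isomorphism of $C_0^\omega$ onto $C_0^{\omega N}$.
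3. (A), (B) and (R) hold.

**Theorem 3.** Condition (R) holds if either

- **(a)** $\limsup_{t\to0}t\nu(t)/N(t)<1$, or
- **(b)** $\nu$ is convex near $0$.

For these kernels, the explicit conditions (A) and (B) therefore characterize the isomorphism property. In general (R) cannot be omitted (§8).

For power moduli, boundedness alone forces surjectivity.

**Theorem 4.** For every kernel and $0<\alpha<1$, the following are equivalent:

- **(i)** $J$ maps $C_0^{h^\alpha}$ into $C_0^{h^\alpha N}$.
- **(ii)** $J$ is an isomorphism of $C_0^{h^\alpha}$ onto $C_0^{h^\alpha N}$.
- **(iii)** For some $\beta<1-\alpha$, we have $N(ut)\lesssim u^\beta N(t)$ whenever $u\ge1$ and $ut\le T$.

The hypotheses of [CFT] give $\nu(ut)\lesssim u^{\beta-1}\nu(t)$ near $0$, and hence (iii). So Theorem 4 replaces their hypotheses by the optimal one and their inclusion by an equality. A Besov version is proved in §7.

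The upper bound in Theorem 1 is an elementary estimate of the familiar Zygmund type. The main work lies in Theorems 2 and 3. No regularity of $\ell$ is available in advance, and $N$ may vary too slowly for dyadic estimates to be summed directly.

## 2. Preliminaries

### The convolution algebra

Let $\mathcal M$ be the commutative Banach algebra of finite signed measures on $[0,T)$ under truncated convolution. Its unit is $\delta=\delta_0$, and it acts on $C_0$ and on $L^p(0,T)$. **Juxtaposition of elements of $\mathcal M$ denotes convolution, as does their action on functions.** Let $\mathbf 1$ be the constant function $1$. Put
$$\Delta_s=\delta-\delta_s,\qquad I_s=\mathbf 1\Delta_s=1_{[0,s)},\qquad R_t(x)=t^{-1}e^{-x/t},\qquad Q_t=\delta-R_t,$$
where $\delta_s=0$ for $s\ge T$. Then $\|R_t\|\le1$ and $\|Q_t\|\le2$. Direct computation gives
$$\mathbf 1Q_t=tR_t,\qquad \Delta_sR_t=t^{-1}I_sQ_t,\qquad t\,\partial_tR_t=-R_tQ_t.\tag{2}$$

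For $f\in C_0$ we have $w(f,h)=\sup_{s\le h}\|\Delta_sf\|_\infty$. Hence $w(mf,h)\le\|m\|\,w(f,h)$ for $m\in\mathcal M$. Also $Q_t=\int_0^\infty t^{-1}e^{-s/t}\Delta_s\,ds$ in the weak sense, and $w(f,s)\le(1+s/t)w(f,t)$. Therefore
$$\|Q_tf\|_\infty\le2w(f,t).\tag{3}$$

### Reduction to nonincreasing kernels

Fix $0<\tau\le T/2$. In case (b), take $\tau$ so small that $\nu$ is convex and nonincreasing on $(0,2\tau)$. Let $\Pi$ be the restriction to $(0,\tau]$ of the negative part of $d\nu$, and put $\nu_0(t)=\Pi((t,\infty))$. Then $|d\nu|-\Pi$ is a finite positive measure, and $\nu=\nu_0+\mathbf 1m$ for some $m\in\mathcal M$.

Let $\ell_0\ge0$ be the potential measure of the driftless subordinator with Lévy measure $\Pi$ [Be, Ch. III]. Its Laplace transform is the reciprocal of
$$\int(1-e^{-zs})\,\Pi(ds)=z\int_0^\infty e^{-zt}\nu_0(t)\,dt,$$
so $\nu_0\ell_0=\mathbf 1$. In particular $\nu_0(t)\ell_0(\{0\})\le1$ a.e., so $\ell_0$ has no atom at $0$.

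We now have $\nu=\nu_0(\delta+\ell_0m)$. The measure $\ell_0m$ has no atom at $0$. For large $\lambda$ it therefore has norm less than $1$ in the equivalent algebra norm $\int e^{-\lambda x}\,d|\cdot|$. Thus $\delta+\ell_0m$ is invertible, and $\ell=\ell_0(\delta+\ell_0m)^{-1}$ satisfies $\nu\ell=\mathbf 1$. Convolution with $\mathbf 1$ is injective on $\mathcal M$, so **convolution with $\nu$ is injective on $\mathcal M$**. In particular $\ell$ is unique.

Replacing $\nu$ by $\nu_0$ affects none of our statements, for the following reasons.

- The invertible factor changes $w(Jg,h)$ and $\|\Delta_h\ell\|$ by bounded factors.
- The two primitives differ by $O(h)=o(N(h))$, so they are comparable on $(0,T]$ and (a) is preserved. So is (b), by the choice of $\tau$.
- A finite measure is irrelevant in (B), because $t/N(t)$ is bounded.
- For both kernels the right side of (1) is $\gtrsim h$, so it changes by a bounded factor. Condition (A) says that this right side is $\asymp\omega N$.

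**In §§2–7 we therefore assume that $\nu(t)=\Pi((t,\infty))$ on $(0,\infty)$, where $\Pi$ is an infinite measure carried by $(0,T/2]$.** Then
$$\nu=\int I_s\,\Pi(ds),\qquad N(t)=\int\min(s,t)\,\Pi(ds)=t\nu(t)+\int_{(0,t]}s\,\Pi(ds).\tag{4}$$
Put $U(t)=t/N(t)$. Both $N$ and $U$ are continuous and nondecreasing, and both tend to $0$ at $0$. Moreover $\nu\le1/U$, and $U(ut)\le uU(t)$ for $u\ge1$.

### Chains

For $a\le b$ let
$$\rho(a,b)=\min\{N(b)/N(a),\,U(b)/U(a)\}.$$
The *chain* starting at $t_0\in(0,T]$ is defined by letting $t_{j+1}$ be the largest $t<t_j$ with $\rho(t,t_j)=4$. Since $N(t)U(t)=t$, we have $t_{j+1}\le t_j/16$. This is the standard discretization of a concave function from interpolation theory [BrK]. Compare also the intrinsic scales of [KM, HZ].

**Lemma 5.** Condition (B) holds if and only if $\sum_{j\ge0}\omega(t_j)\lesssim\omega(t_0)$ for all chains.

*Proof.* Put $\mu(dt)=U(t)\Pi(dt)$, so that (B) reads $\int_{(0,h]}\omega\,d\mu\lesssim\omega(h)$. By (4), $\mu((a,b])\le N(b)/N(a)$. Also $\mu((a,b])\le U(b)\nu(a)\le U(b)/U(a)$. Hence $\mu((t_{j+1},t_j])\le4$, which proves the "if" part.

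Conversely, let $a=t_{j+2}$, $s=t_{j+1}$ and $b=t_j$. In the integral $N(s)=\int\min(s,t)\,\Pi(dt)$, the range $t\le a$ contributes at most $N(a)\le N(s)/4$. The range $t>b$ contributes at most $s/U(b)\le N(s)/4$. Since $\min(s,t)/N(s)\le U(t)$, it follows that $\mu((a,b])\ge1/2$. Therefore $\sum_{j\ge2}\omega(t_j)\le4\int_{(0,t_0]}\omega\,d\mu$. ∎

## 3. Proof of Theorem 1

Define
$$\Omega(h)=\int\min\{s\,\omega(h),\,h\,\omega(s)\}\,\Pi(ds)=\omega(h)\int_{(0,h]}s\,\Pi(ds)+h\int_{(h,\infty)}\omega\,d\Pi .$$
The two expressions agree because $\omega$ is concave. The first shows that $\Omega$ is a modulus. The second, with (4), shows that $\Omega\ge\omega N$ and that $\Omega$ is comparable to the right side of (1).

Since $I_s\Delta_h=I_h\Delta_s$, formula (4) gives
$$w(Jg,h)\le\int\min\{s\,w(g,h),\,h\,w(g,s)\}\,\Pi(ds).\tag{5}$$
The right side is at most $[g]_\omega\Omega(h)$.

For the lower bound let $h\le T/2$. We use a test function of Korneichuk–Stechkin type:
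$$G(y)=\tfrac12\operatorname{sgn}(h-y)\,\omega(|h-y|),\qquad g(x)=G(T-x)-G(T).$$
Then $[g]_\omega\le1$. By subadditivity, $G(y)-G(z)\ge\frac12\omega(z-y)$ whenever $y\le h\le z$. For $s\le T/2$,
$$(I_s\Delta_hg)(T)=\int_0^s\big(G(y)-G(y+h)\big)dy=\int_0^h\big(G(y)-G(y+s)\big)dy.$$
If $s\le h$, the first integral is at least $s\,\omega(h)/2$. If $s>h$, the second is at least $h\,\omega(s)/2$. Integrating against $\Pi$ gives $w(Jg,h)\ge\Omega(h)/2$. The range $h>T/2$ follows by monotonicity.

Finally, by the closed graph theorem, the inclusion $J(C_0^\omega)\subset C_0^{\omega N}$ is equivalent to boundedness between these spaces. ∎

## 4. Second differences of the resolvent control first differences

A general Marchaud inequality would lose a factor of order $\log(1/t)$ in the next lemma when $\nu=\mathcal I$. We avoid this loss by using the equation $\nu\ell=\mathbf 1$.

**Lemma 6.** Condition (R) is equivalent to each of the following estimates for $0<t\le T$:
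$$\text{(R1)}\quad\|Q_t\ell\|\lesssim U(t),\qquad\qquad\text{(R2)}\quad\|Q_t^2\ell\|\lesssim U(t).$$

*Proof.* Condition (R) extends trivially to $h\ge T$. It then implies (R1) by the averaging used for (3), since $U(s)\le(1+s/t)U(t)$. Conversely, (2) gives $\Delta_h=(\Delta_h+h^{-1}I_h)Q_h$, so (R1) implies (R). Clearly (R1) implies (R2).

Assume (R2). Put $k_t=t^{-1}Q_t\ell$ and $B_t=R_tQ_t$. Then $\nu k_t=R_t$ and $\|k_tQ_t\|\lesssim1/N(t)$. We must prove that $\|k_t\|\lesssim1/N(t)$.

Let $\bar N(t)=t^{-1}\int_0^tN$. Then $N/2\le\bar N\le N$, and
$$E(t):=\frac1t\int_0^ts\,\nu(s)\,ds=N(t)-\bar N(t)=t\bar N'(t).$$
We claim that
$$\|(N(t)\delta-\nu)B_t\|\le8E(t).\tag{6}$$
Write $N(t)\delta-\nu=\int_0^t\nu(s)\Delta_s\,ds-\nu^{>}$, where $\nu^{>}$ is the restriction of $\nu$ to $[t,\infty)$. By (2), $\|\Delta_sB_t\|\le4s/t$, so the integral contributes at most $4E(t)$. By monotonicity, $\nu^{>}=\mathbf 1m$ with $\|m\|\le2\nu(t)$. Hence
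$$\|\nu^{>}B_t\|=\|t\,mR_t^2\|\le2t\nu(t)\le4E(t).$$
This proves (6).

Now put
$$W_t=k_t(3R_t-2R_t^2),\qquad V_t=\nu W_t=3R_t^2-2R_t^3.$$
Both are $C^1$ functions of $t$ with values in $\mathcal M$. By (2),
$$t\,\partial_tV_t=-6B_t^2=-6\,\nu k_tQ_tB_t .$$
Cancelling $\nu$ gives $t\,\partial_tW_t=-6k_tQ_tB_t$. Hence, by (6),
$$\Big\|\partial_tW_t-\frac{\partial_tV_t}{N(t)}\Big\|=\frac6{tN(t)}\big\|k_tQ_t(N(t)\delta-\nu)B_t\big\|\lesssim\frac{\bar N'(t)}{\bar N(t)^2}.$$
The integral of the right side over $[h,T]$ is at most $2/N(h)$. Since $\|V_t\|\le5$ and $1/N$ is monotone, integration by parts gives
$$\Big\|\int_h^T\frac{\partial_tV_t}{N(t)}\,dt\Big\|\le\frac{10}{N(h)}.$$
Thus $\|W_h\|\le\|W_T\|+C/N(h)\lesssim1/N(h)$. Finally, $k_h-W_h=k_hQ_h(\delta-2R_h)$ also has norm $\lesssim1/N(h)$. ∎

By (R1), $R_t\ell\to\ell$ in norm as $t\to0$. So (R) implies $\ell\in L^1$, that is, $\nu$ is a Sonine kernel. In our theorems the Sonine property is thus a consequence and need not be assumed.

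## 5. Proof of Theorem 2

**2 ⇒ 1.** By Theorem 1, $\omega N$ is comparable to the modulus $\Omega$.

**3 ⇒ 2.** The operator $J$ is injective, and it is bounded by Theorem 1. Let $[f]_{\omega N}\le1$ and put $g_t=k_tR_tf\in C_0$. By (3), $Jg_t=R_t^2f\to f$ uniformly as $t\to0$.

For $0<a<b\le T$,
$$k_aR_a-k_bR_b=(k_a+k_b)(Q_b-Q_a)=(Q_b\ell-Q_a\ell)(a^{-1}Q_a+b^{-1}Q_b).$$
Indeed, convolving any of the three expressions with $\nu$ gives $R_a^2-R_b^2$. By (R1) and (3), the two factorizations give
$$\|g_a-g_b\|_\infty\lesssim\frac{w(f,b)}{N(a)},\qquad \|g_a-g_b\|_\infty\lesssim U(b)\Big(\frac{w(f,a)}a+\frac{w(f,b)}b\Big).\tag{7}$$
Since $w(f,t)\le\omega(t)N(t)$, together they yield
$$\|g_a-g_b\|_\infty\lesssim\omega(b)\,\rho(a,b).$$

Take the chain starting at $t_0=h$. By Lemma 5, $g_{t_j}$ converges uniformly to some $g\in C_0$ with $Jg=f$, and
$$\|g-g_h\|_\infty\lesssim\sum_j\omega(t_j)\lesssim\omega(h).$$
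By injectivity, $g$ does not depend on $h$. Also $w(g_h,h)\le\|k_h\|\,w(f,h)\lesssim\omega(h)$. Hence $[g]_\omega\lesssim1$.

**1 ⇒ 3.** The closed graph and open mapping theorems give $[Jg]_\sigma\asymp[g]_\omega$.

*Condition (A).* Theorem 1 gives $\omega N\le\Omega\lesssim\sigma$. For $0<t\le T$ let $u_t(x)=(1-(T-x)/t)_+$. Then $0\le Ju_t\le N(t)$ and $0\le(Ju_t)'\le N(t)/t$. So
$$w(Ju_t,h)\le N(t)\min(1,h/t)\le N(t)\,\sigma(h)/\sigma(t).\tag{8}$$
Consequently $1/\omega(t)\le[u_t]_\omega\lesssim N(t)/\sigma(t)$. Thus $\sigma\asymp\omega N\asymp\Omega$, which gives (A).

*Condition (B).* Given a chain, let $g=\sum_{j=0}^nu_{t_j}$. Since $g(T)-g(T-t_0)=n+1$, we have $[g]_\omega\ge(n+1)/\omega(t_0)$. Both $N(t_j)$ and $U(t_j)$ decrease by a factor of at least $4$ at each step. So (8) gives
$$w(Jg,h)\le S(h):=\sum_{j=0}^nN(t_j)\min(1,h/t_j)\le\tfrac83N(h).$$
For $h\ge t_n$ it follows that $S(h)\lesssim\sigma(h)/\omega(t_n)$. This bound persists for $h<t_n$, because there $S$ is linear and $\sigma$ is concave. Hence $[Jg]_\sigma\lesssim1/\omega(t_n)$, and
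$$\omega(t_n)\le\frac{C\,\omega(t_0)}{n+1},$$
with $C$ independent of $n$ and of the chain. Every tail of a chain is a chain. So for some fixed $n$ we have $\omega(t_{j+n})\le\omega(t_j)/2$ for all $j$, and Lemma 5 gives (B).

*Condition (R).* Let $u\in C_0$ with $\|u\|_\infty\le1$, and put
$$f=tR_tu=\mathbf 1Q_tu=J(Q_t\ell u).$$
Then $\|f\|_\infty\le t$ and $\|f'\|_\infty\le2$. So $w(f,h)\le2\min(h,t)$, and $[f]_\sigma\le2t/\sigma(t)$. Since $J$ is injective on $C_0$, it follows that $[Q_t\ell u]_\omega\lesssim t/\sigma(t)$. By (3),
$$|(Q_t^2\ell u)(T)|\lesssim t\,\omega(t)/\sigma(t)\asymp U(t).$$
Taking the supremum over $u$ gives (R2), by the Riesz representation theorem. Lemma 6 gives (R). ∎

## 6. Proof of Theorem 3

By Lemma 6 it suffices to prove (R2). In this section we work on $\mathbb R$, with $\hat m(\xi)=\int e^{-i\xi x}m(dx)$. The functions $\nu$ and $R_h$ are defined on $(0,\infty)$ and extended by zero.

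For a finite measure $m$ put $\|\hat m\|_{\mathcal B}=\|m\|$. This is a dilation-invariant Banach algebra norm that dominates the supremum norm. If $F\in C^1$ is supported in $|\xi|\le2/h$, then scaling, Cauchy–Schwarz and Plancherel give
$$\|F\|_{\mathcal B}\lesssim\|F\|_\infty+h^{-1}\|F'\|_\infty.\tag{9}$$

Let
$$\phi(\xi)=i\xi\,\hat\nu(\xi)=\int(1-e^{-i\xi s})\,\Pi(ds).$$
Since $\Pi$ charges every interval $(0,\varepsilon)$, we have $\operatorname{Re}\phi(\xi)>0$ for $\xi\ne0$. Fix a smooth even real function $\chi$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put
$$H_h(\xi)=1-\chi(h\xi),\qquad\psi_h=H_h-H_{h/2}.$$
The function $\psi_h$ is supported in the annulus $\frac12\le h|\xi|\le2$.

### Step 1. For all $h>0$, $\ \|\psi_h/\phi\|_{\mathcal B}\lesssim U(h)$.

*Case (a).* By (4), $N(t)-t\nu(t)$ is positive and nondecreasing, and $N$ is bounded. So there is $\theta<1$ with $t\nu(t)\le\theta N(t)$ for all $t>0$.

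Let $P$ be the restriction of $\Pi$ to $(h,\infty)$. Its mass is $\lambda=\nu(h)\le1/U(h)$. Write
$$\phi=\Phi-\hat P,\qquad\Phi(\xi)=\lambda+\int_{(0,h]}(1-e^{-i\xi s})\,\Pi(ds).$$
On the annulus we have $\operatorname{Re}\Phi\ge\lambda$ and $|\Phi'|\le N(h)$. Moreover
$$|\operatorname{Im}\Phi(\xi)|\ge\tfrac{\sin2}2\,|\xi|\int_{(0,h]}s\,\Pi(ds)\ge\frac c{U(h)},\qquad c=\tfrac14(1-\theta)\sin2 .$$
Put $M=(\lambda^2+c^2U(h)^{-2})^{1/2}$. On the annulus,
$$|\Phi|\ge M,\qquad h^{-1}|\Phi'|\le M/c,\qquad \lambda/M\le(1+c^2)^{-1/2}<1.$$
By (9), $\|\psi_h\Phi^{-n-1}\|_{\mathcal B}\lesssim(n+1)M^{-n-1}$. Therefore
$$\|\psi_h/\phi\|_{\mathcal B}\le\sum_{n\ge0}\|\psi_h\Phi^{-n-1}\hat P^n\|_{\mathcal B}\lesssim\frac1M\sum_{n\ge0}(n+1)\Big(\frac\lambda M\Big)^n\lesssim U(h).$$

*Case (b).* We use the estimates of Shea and Wainger [SW],
$$|\hat\nu(\xi)|\asymp N(1/|\xi|),\qquad|\xi\,\hat\nu'(\xi)|\lesssim N(1/|\xi|),\tag{10}$$
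and include their short proof. Here $\Pi$ has a nonincreasing density $v$, so $\nu(t)=\int(s-t)_+\,\kappa(ds)$ with $\kappa=-dv\ge0$. Hence
$$N(h)\asymp\int s\min(s,h)\,\kappa(ds),\qquad\hat\nu(\xi)=\int s^2Y(s\xi)\,\kappa(ds),$$
where $Y(\xi)=(1-i\xi-e^{-i\xi})/\xi^2$. For $\xi>0$ we have $|Y|+|\xi Y'|\lesssim\min(1,1/\xi)$, and
$$\operatorname{Re}Y-\operatorname{Im}Y=\frac{1-\cos\xi+\xi-\sin\xi}{\xi^2}\asymp\min(1,1/\xi).$$
This proves (10). On the annulus it gives $|\phi|\gtrsim1/U(h)$ and $|\phi'|\lesssim h/U(h)$. Now apply (9).

### Step 2. For all $h>0$, $\ \|H_h/\phi\|_{\mathcal B}\lesssim U(h)$.

Since $N(2s)\le N(s)+s\nu(s)$,
$$s\nu(s)\le\theta N(s)\quad\Longrightarrow\quad U(s)\le\tfrac{1+\theta}2\,U(2s).\tag{11}$$
In case (a), the claim follows by summing Step 1 over $H_h=\sum_{j\ge0}\psi_{2^{-j}h}$.

In case (b), we first show that there is a fixed $\varepsilon\in(0,1)$ with
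$$\|H_{\varepsilon s}/\phi\|_{\mathcal B}\lesssim1/\nu(s)\quad\text{whenever }\nu(s)>0.\tag{12}$$
Let $v_s=\min(v,v(s))$ on $(0,\infty)$, and let $\lambda=\int v_s=s\,v(s)+\nu(s)$. Write
$$\phi=\Phi-\hat v_s,\qquad\Phi(\xi)=\lambda+\int_0^\infty(1-e^{-i\xi t})(v-v_s)(t)\,dt.$$
By the Lévy–Khintchine theorem, $e^{-r(\Phi-\lambda)}$ is the Fourier transform of a probability measure for each $r>0$. Integrating $e^{-r\Phi}$ over $r>0$ gives $\|1/\Phi\|_{\mathcal B}\le1/\lambda$.

The total variation of $v_s$ on $\mathbb R$ is $2v(s)\le2\lambda/s$. So $\|v_s-v_s(\cdot-y)\|_1\le2\lambda|y|/s$. Since $\chi$ is the transform of a Schwartz function of integral $1$, this gives
$$\|H_{2\varepsilon s}\hat v_s\|_{\mathcal B}\le C\varepsilon\lambda\le\lambda/2$$
for a small fixed $\varepsilon$. Finally, $H_{2\varepsilon s}=1$ on the support of $H_{\varepsilon s}$. Therefore
$$\frac{H_{\varepsilon s}}\phi=H_{\varepsilon s}\sum_{n\ge0}\Phi^{-n-1}(H_{2\varepsilon s}\hat v_s)^n,$$
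which has norm $\lesssim1/\lambda\le1/\nu(s)$. This proves (12).

Given $h$, put $s_j=2^{-j}h/\varepsilon$. Let $n\le\infty$ be the first index with $s_n\nu(s_n)>N(s_n)/2$. Then
$$H_h=\sum_{0\le j<n}\psi_{\varepsilon s_j}+H_{\varepsilon s_n},$$
where the last term is absent if $n=\infty$. By (11), $U(s_j)\le(3/4)^jU(s_0)$ for $j<n$. If $n<\infty$, then also $1/\nu(s_n)\le2U(s_0)$. Step 1 and (12) give $\|H_h/\phi\|_{\mathcal B}\lesssim U(s_0)\le U(h)/\varepsilon$.

### Step 3. Summation

We have $\hat Q_h=ih\xi\,\hat R_h$, and $1=H_h+\sum_{j\ge1}\psi_{2^jh}$ for $\xi\ne0$. On the support of $\psi_{2^jh}$ we have $\chi(2^{j-2}h\xi)=1$. By dilation invariance,
$$\|\hat Q_h^2\,\chi(2^{j-2}h\,\cdot)\|_{\mathcal B}\le\|(h\xi)^2\chi(2^{j-2}h\xi)\|_{\mathcal B}\lesssim4^{-j}.$$
Steps 1 and 2 therefore give a real finite measure $m$ on $\mathbb R$ with $\hat m=\hat Q_h^2/\phi$ for $\xi\neq0$, and
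$$\|m\|\lesssim U(h)+\sum_{j\ge1}4^{-j}U(2^jh)\lesssim U(h).$$
Since $\hat\nu\hat m=h\hat R_h\hat Q_h$, we have $\nu*m=h\,R_h*Q_h$ on $\mathbb R$.

### Step 4. The measure $m$ is carried by $[0,\infty)$

Let $\eta\in C_c^\infty(0,\infty)$ be real, and put $u=m*\eta$. Then $u$ is smooth, has bounded derivatives, and tends to $0$ at infinity. Also $\nu*u=0$ on $(-\infty,0]$. Differentiating and using (4), we get
$$\int\big(u(x)-u(x-s)\big)\,\Pi(ds)=0\qquad(x\le0).$$
Suppose that $u$ or $-u$ has a positive maximum on $(-\infty,0]$. At the leftmost maximum point the integrand has a strict constant sign, which is a contradiction. Hence $u=0$ on $(-\infty,0]$ for every $\eta$, and $m$ vanishes on $(-\infty,0)$.

We may now restrict the last identity of Step 3 to $[0,T)$. It becomes $\nu m=hR_hQ_h=\nu Q_h^2\ell$ in $\mathcal M$. Cancelling $\nu$ gives $Q_h^2\ell=m|_{[0,T)}$, and (R2) follows. ∎

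## 7. Proof of Theorem 4, and Besov spaces

Since $w(g,\cdot)$ is nondecreasing, the integrand in (5) is at most
$$\min(s,h)\,w(g,\max(s,h))\le h\int_h^\infty w(g,t)\min(s,t)\,t^{-2}dt.$$
If (iii) holds, it holds for all $t>0$ and $u\geq 1$, because $N$ is constant beyond $T/2$. In that case
$$w(Jg,h)\le h\int_h^\infty\frac{w(g,t)N(t)}{t^2}\,dt\lesssim N(h)\int_1^\infty w(g,hu)\,u^{\beta-2}du.\tag{13}$$

**(iii) ⇒ (ii).** Since $\alpha+\beta<1$, estimate (13) gives (i), and hence (A). Condition (B) follows from Lemma 5, because $t_{j+1}\le t_j/16$.

By (iii) there is $L>2$ with $N(s/L)\ge2N(s)/L$ for all $s$. Then
$$(1-1/L)\,s\nu(s)\le N(s)-N(s/L)\le(1-2/L)N(s).$$
So (a) holds. Theorem 3 gives (R), and Theorem 2 gives (ii).

**(ii) ⇒ (i)** is trivial.

**(i) ⇒ (iii).** Let $F(h)=\int_h^\infty t^{\alpha-2}N(t)\,dt$. Direct integration gives
$$h\int_h^\infty t^{\alpha-2}\min(s,t)\,dt\asymp\min(sh^\alpha,hs^\alpha).$$
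Thus $hF(h)\asymp\Omega(h)$. By (i) and Theorem 1, $F(h)\asymp h^{\alpha-1}N(h)=-hF'(h)$ on $(0,T]$. So $h^\varepsilon F(h)$ is nonincreasing there for some $\varepsilon>0$. This gives (iii) with $\beta=1-\alpha-\varepsilon$. ∎

For $1\le p,q\le\infty$ put $w_p(g,h)=\sup_{s\le h}\|\Delta_sg\|_{L^p(0,T)}$. Let $B^\sigma_{p,q}$ be the space of $g\in L^p(0,T)$ for which the norm
$$\|w_p(g,h)/\sigma(h)\|_{L^q((0,T),\,dh/h)}$$
is finite.

**Corollary 7.** Under (iii), $J$ is an isomorphism of $B_{p,q}^{h^\alpha}$ onto $B_{p,q}^{h^\alpha N}$ for all $1\le p,q\le\infty$.

*Proof.* The reduction in §2 and the estimates (3), (5), (7) and (13) hold in $L^p$ with the same proofs. Since $w_p(g,h)$ is constant for $h\ge T$, the $L^q$ norms may equivalently be taken over $(0,\infty)$. Boundedness follows from (13) and Minkowski's inequality, because $\int_1^\infty u^{\alpha+\beta-2}du<\infty$.

Conversely, let $f\in B_{p,q}^{h^\alpha N}$. Both $w_p(f,\cdot)$ and $N$ are monotone and doubling, so $w_p(f,h)=O(h^\alpha N(h))$. Repeat the argument of §5 along the sequence $2^{-j}h$, using only the first estimate in (7). This gives $g\in L^p$ with $Jg=f$ and
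$$w_p(g,h)\lesssim\sum_{j\ge0}\frac{w_p(f,2^{-j}h)}{N(2^{-j}h)}.$$
Minkowski's inequality and $\sum_j2^{-j\alpha}<\infty$ finish the proof. ∎

For $p=q=2$ and $\alpha\ne1/2$, the source space is $H^\alpha(0,T)$, with $g(0)=0$ if $\alpha>1/2$. This is the space that $J$ is shown to preserve in [CFT, Theorem 5.1]. Under (iii), Corollary 7 identifies its image.

## 8. Examples

Put $L(t)=\log(eT/t)$.

**The Volterra function.** By [CFT, §2], $\mathcal I$ is convex. Near $0$ it satisfies $N\asymp1/L$ and $|\mathcal I'|\asymp t^{-2}L^{-2}$. By Theorems 2 and 3, $J_{\mathcal I}(C_0^\omega)=C_0^{\omega/L}$ if and only if
$$\int_h^T\frac{\omega(t)\,dt}{t^2L(t)^2}\lesssim\frac{\omega(h)}{hL(h)}\qquad\text{and}\qquad\int_0^h\frac{\omega(t)\,dt}{tL(t)}\lesssim\omega(h).$$
For a modulus $\omega\asymp t^\alpha L^\gamma$, this happens in exactly three cases:

- $0<\alpha<1$ and $\gamma\in\mathbb R$;
- $\alpha=0$ and $\gamma<0$;
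- $\alpha=1$ and $\gamma>1$.

For $\omega\asymp1/\log(eL)$, condition (A) holds and (B) fails. The operator then maps into $C_0^{\omega/L}$, but its image is not $C_0^\sigma$ for any modulus $\sigma$.

**A kernel outside the class of [CFT].** Let
$$\nu=1+\sum_{k\ge1}k^{-2}e^{k^2}1_{[0,e^{-k^2})}.$$
Then $N\asymp L^{-1/2}$, so the conditions of Theorem 4 hold for every $\alpha\in(0,1)$. This kernel is constant on intervals $(a,b)$ near $0$ with $b/a$ arbitrarily large. It is therefore not even comparable to a kernel allowed in [CFT, Theorem 3.1].

**Condition (R) cannot be omitted.** Let $T=1$, $\omega\asymp L^{-1/2}$ and $\nu=\sum_{k\ge0}I_{2^{-k}}$. Then $\nu\asymp L$ and $N\asymp tL$. Conditions (A) and (B) reduce to the true estimates
$$\sum_{1\le k\le n}k^{-1/2}\lesssim n^{1/2},\qquad\sum_{k\ge n}k^{-3/2}\lesssim n^{-1/2}.$$

Put $\xi=2^{n+1}\pi$, $h=\pi/\xi$ and $u(x)=x\sin\xi x$. For $k\le n$, the number $2^{-k}$ is a period of $\cos\xi x$, so integration by parts gives $\|I_{2^{-k}}u\|_\infty\le2^{1-k}/\xi$. For $k>n$ this norm is at most $2^{-k}$. Hence $\|Ju\|_\infty\lesssim1/\xi$.

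On the other hand, $|(I_hu)(1)|\ge1/\xi$ and $I_hu=(\Delta_h\ell)(Ju)$. Thus $\|\Delta_h\ell\|\gtrsim1$, while $h/N(h)\to0$ as $n\to\infty$. So (R) fails, and $J$ does not map $C_0^\omega$ onto $C_0^{\omega N}$.

The convex kernel $L$ is comparable to $\nu$, and it satisfies (A), (B) and (R) with the same $\omega$. For general moduli, unlike power moduli, the isomorphism property is therefore not determined by the size of the kernel.
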